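\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[An extremal potential tends to infinity]{Potentials tending to infinity in recurrent networks: a short variational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A potential on a network with root $o$ is a nonnegative function $h$ on the vertices with $h(o)=0$ and $\Delta h=\one_o$. Nachmias and Peres used the minimax theorem to show that if the network is infinite and recurrent, then some potential tends to infinity. We give a short, self-contained proof that needs neither a minimax theorem nor Doob transforms. We write down one functional on the compact set of potentials and check that any maximizer tends to infinity.
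\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a connected, locally finite graph whose edges carry conductances $c_{xz}=c_{zx}>0$, and fix a vertex $o$. The triple $(G,c,o)$ is a {\em rooted network}. Put $c_x=\sum_{z\sim x}c_{xz}$, and let $\{X_t\}_{t\ge0}$ be the Markov chain that steps from $x$ to a neighbor $z$ with probability $p(x,z)=c_{xz}/c_x$. We call the network {\em recurrent} when this chain is. The {\bf Laplacian} of $f:V\to\R$ is
$$\Delta f(x)=\sum_{z\sim x}c_{xz}f(z)-c_xf(x)\,.$$

A function $h:V\to[0,\infty)$ is a {\bf potential} if $h(o)=0$ and $\Delta h=\one_o$. It {\bf tends to infinity} if it is unbounded on every infinite set of vertices, or equivalently, if all the sets $\{h\le M\}$ are finite. For example, the potentials on $\Z$ with unit conductances and root $0$ are $ax^++(1-a)x^-$ for $0\le a\le1$, and they tend to infinity exactly when $0<a<1$. The subject of this note is the following result.

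\begin{thm}[Nachmias and Peres \cite{NP}]\label{thm:main}
If a rooted network is infinite and recurrent, then at least one of its potentials tends to infinity.
\end{thm}

The continuous predecessors of Theorem~\ref{thm:main} are the theorems of Evans \cite{Evans} on compact polar sets in Euclidean space and of Nakai \cite{Nakai} on parabolic Riemann surfaces. Hansen and Netuka \cite{HN} treated parabolic manifolds and, more generally, harmonic spaces with symmetric Green functions. For networks, the proof in \cite{NP} combines Sion's minimax theorem with the convergence of conditioned random walks to a Doob transform. A second proof, in the survey \cite[Section 4]{NPsurvey}, relies on von Neumann's minimax theorem for finite games. Both proofs find, for each $M$, a potential that is at least $M$ outside a finite set, and then sum a series of such potentials.

Our proof obtains the potential from a single maximization. Let $\tau$ be the hitting time of $o$. We show that if the integers $\ell_n$ grow fast enough, then every potential $h$ maximizing
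$$\sum_{n\ge1}\sum_{x\in V}c_x\,\P_x(\tau=\ell_n)\,\min\{h(x),n\}$$
tends to infinity. The reason is that if $h$ were bounded along an infinite sequence of vertices, then the Green densities with poles at those vertices would accumulate at a potential $\psi$ that is large where $h$ is small. Mixing a little of $\psi$ into $h$ would then increase the sum. Beyond compactness and the Markov property, the only result we quote is the maximal inequality for nonnegative martingales.

\begin{remark}
Several ingredients come from earlier work, although we prove all that we use. Claims~\ref{claim:dipole} and~\ref{claim:compact} are standard and also appear in \cite{NP}. The idea of observing the walk a fixed number of steps from the root, and of pairing path reversal with the maximal inequality, is taken from \cite{NP}; Claim~\ref{claim:low} is a counterpart, without conditioning, of Lemmas 3.3 and 3.4 there. Perturbing an extremizer is the classical method of Gauss and Frostman \cite{Frostman}, and the form it takes here was suggested by the optimality condition for log-optimal portfolios \cite[Section 16.2]{CT}. Our contribution is the functional above and its use in Lemma~\ref{lem:key}.
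\end{remark}

\section{Preliminaries}

From now on $(G,c,o)$ is infinite and recurrent, $d$ is the graph distance, and
$$\tau=\min\{t\ge0:X_t=o\}\,,\qquad \tau^+=\min\{t\ge1:X_t=o\}\,.$$
Both times are almost surely finite from every starting vertex.

\subsection{Dipoles and potentials}
For $y\ne o$, the {\bf dipole} $g_y$ is the Green density of the walk started at $y$ and killed at $o$:
$$g_y(x)=\frac1{c_x}\sum_{t\ge0}\P_y(X_t=x,\ \tau>t)\,.$$
We have $g_y(o)=0$. The other values are finite, since from $x\neq o$ the walk has a positive chance of reaching $o$ before it returns to $x$.

\begin{claim}\label{claim:dipole}
For every $y\neq o$ we have $\Delta g_y=\one_o-\one_y$.
\end{claim}

\begin{proof}
Since $c_{xz}/c_z=p(z,x)$, the Markov property gives
$$\sum_{z\sim x}c_{xz}g_y(z)=\sum_{t\ge0}\P_y(X_{t+1}=x,\ \tau>t)\,.$$
The right side equals $\P_y(\tau<\infty)=1$ if $x=o$, and $c_xg_y(x)-\one_y(x)$ if $x\ne o$.
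\end{proof}

Write $\Psi$ for the set of potentials, with the topology of pointwise convergence.

\begin{claim}\label{claim:compact}
If $y_1,y_2,\ldots$ are distinct vertices other than $o$, then a subsequence of $\{g_{y_k}\}$ converges pointwise to a potential. The set $\Psi$ is nonempty, convex and compact.
\end{claim}

\begin{proof}
If $f$ is a dipole or a potential, then $f\ge0$ and $\Delta f\le1$, so $c_{xz}f(z)\le1+c_xf(x)$ whenever $z\sim x$. Starting from $f(o)=0$, induction on $d(o,z)$ gives $f(z)\le C_z$ with $C_z$ independent of $f$. Thus all dipoles and potentials lie in the compact metrizable space $\prod_z[0,C_z]$. By local finiteness, $f\mapsto\Delta f(x)$ is continuous for each $x$. Hence $\Psi$ is closed, and by Claim~\ref{claim:dipole} every subsequential limit of $\{g_{y_k}\}$ lies in $\Psi$. In particular $\Psi\neq\emptyset$, as $V$ is infinite. Convexity follows from the linearity of $\Delta$.
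\end{proof}

\subsection{The walk shortly before it hits the root}
For each integer $\ell\ge1$, define weights
$$q_\ell(x)=c_x\,\P_x(\tau=\ell)\,.$$
They vanish when $d(o,x)>\ell$, so $q_\ell$ has finite support. Set $|q_\ell|=\sum_xq_\ell(x)$.

\begin{claim}\label{claim:mass}
We have $|q_\ell|\to0$ as $\ell\to\infty$.
\end{claim}

\begin{proof}
The weight $c_{x_0}\prod_{i=1}^\ell p(x_{i-1},x_i)$ of a path $(x_0,\ldots,x_\ell)$ is unchanged when the path is reversed. Summing over the paths that visit $o$ at time $\ell$ and not before gives $|q_\ell|=c_o\P_o(\tau^+>\ell)$. This tends to $0$ by recurrence.
\end{proof}

\begin{claim}\label{claim:low}
Let $h$ be a potential, let $n>0$, and suppose that $d(o,y)\ge\ell\ge1$. Then
$$\sum_{x:\,h(x)<n}q_\ell(x)\,g_y(x)\ \ge\ 1-\frac{h(y)}n\,.$$
\end{claim}

\begin{proof}
Under $\P_y$ we have $\ell\le\tau<\infty$ almost surely, so $X_{\tau-\ell}$ is well defined. By the Markov property,
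$$\P_y(X_{\tau-\ell}=x)=\sum_{t\ge0}\P_y(X_t=x,\ \tau>t)\,\P_x(\tau=\ell)=q_\ell(x)\,g_y(x)\,.$$
The sum in the claim is therefore $\P_y\big(h(X_{\tau-\ell})<n\big)$. Since $h(X_{t\wedge\tau})$ is a nonnegative martingale, the maximal inequality yields
\[
\P_y\big(h(X_{\tau-\ell})\ge n\big)\le\P_y\Big(\max_{t\le\tau}h(X_t)\ge n\Big)\le\frac{h(y)}n\,.\qedhere
\]
\end{proof}

\section{Proof of main theorem}

Using Claim~\ref{claim:mass}, fix positive integers $\ell_1,\ell_2,\ldots$ such that
\begin{equation}\label{eq:choice}
\sum_{n\ge1}n\,|q_{\ell_n}|\le\frac12\,.
\end{equation}
We first state the property that our maximizer will have, and deduce the theorem from it.

\begin{lemma}\label{lem:key}
There is a potential $h$ such that for every integer $n\ge1$ and every potential $\psi$,
\begin{equation}\label{eq:key}
\sum_{x:\,h(x)<n}q_{\ell_n}(x)\,\psi(x)\le\frac12\,.
\end{equation}
\end{lemma}

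\begin{proof}[{\bf Proof of Theorem~\ref{thm:main} given Lemma~\ref{lem:key}}]
Take $h$ from the lemma, and suppose that $h(y_k)\le M$ for infinitely many distinct vertices $y_k\neq o$. By Claim~\ref{claim:compact} we may assume that $g_{y_k}$ converges pointwise to a potential $\psi$. Fix an integer $n>2M$. Since $d(o,y_k)\to\infty$ and $q_{\ell_n}$ has finite support, Claim~\ref{claim:low} gives
$$\sum_{x:\,h(x)<n}q_{\ell_n}(x)\,\psi(x)=\lim_{k\to\infty}\sum_{x:\,h(x)<n}q_{\ell_n}(x)\,g_{y_k}(x)\ge1-\frac Mn>\frac12\,,$$
contradicting \eqref{eq:key}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}
For $f:V\to[0,\infty)$, let
$$F(f)=\sum_{n\ge1}\sum_{x\in V}q_{\ell_n}(x)\min\{f(x),n\}\,.$$
Each inner sum is a continuous function of finitely many values of $f$. By \eqref{eq:choice}, the series converges uniformly and $F\le1/2$. Hence $F$ is continuous, and by Claim~\ref{claim:compact} its maximum over $\Psi$ is attained at some potential $h$.

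Fix $n\ge1$ and $\psi\in\Psi$, and let $S$ be the left side of \eqref{eq:key}. Choose $\varepsilon>0$ so small that $h+\varepsilon\psi\le n$ at the finitely many vertices where $q_{\ell_n}>0$ and $h<n$. Replacing $h$ by $h+\varepsilon\psi$ raises the corresponding terms of the $n$th inner sum by $\varepsilon S$ in total, and lowers no term of $F$. Therefore
$$F(h)+\varepsilon S\ \le\ F(h+\varepsilon\psi)\ \le\ (1+\varepsilon)\,F\Big(\frac{h+\varepsilon\psi}{1+\varepsilon}\Big)\ \le\ (1+\varepsilon)\,F(h)\,.$$
The second inequality holds because $\min\{\lambda a,m\}\le\lambda\min\{a,m\}$ for $\lambda\ge1$ and $a,m\ge0$. The third holds because $(h+\varepsilon\psi)/(1+\varepsilon)$ is a potential and $h$ is a maximizer. Subtracting $F(h)$ and dividing by $\varepsilon$, we get $S\le F(h)\le1/2$. \qed

\end{document}
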